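\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[An action functional for translating surfaces]{An action functional for surfaces translating by sub-affine-critical powers of Gauss curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
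We give a short proof of the theorem of B.~Choi, K.~Choi and S.~Kim that classifies the translators of the $\alpha$-Gauss curvature flow in $\R^3$ for $0<\alpha<1/4$. The gradient of the Legendre dual of a translator traces a family of loops in the phase plane of the shrinker equation, and the Hamiltonian action of these loops is monotone. An elementary inequality for the action then gives convergence to a unique blow-down at a power rate, by one argument for all $\alpha$ and all blow-downs. The classification and the topology of the moduli spaces follow by linear theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A family of complete convex surfaces in $\R^3$ evolves by the $\alpha$-Gauss curvature flow if it moves with velocity $-K^\alpha\nu$, where $K$ is the Gauss curvature and $\nu$ is the outer unit normal. After rescaling, closed solutions converge to ellipsoids when $\alpha=\frac14$ \cite{An96} and to round spheres when $\alpha>\frac14$ (see \cite{BCD} and its references). Below the affine-critical power $\frac14$ one expects Type II singularities, whose natural models are translators.

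\bigskip

By a \emph{translator} we mean a complete convex surface that satisfies $K^\alpha=\langle-\nu,\mathbf e_3\rangle$ in the geometric Alexandrov sense of Urbas \cite{Ur}. Its profile $u$ solves
\begin{equation}\label{eq:u}
\det D^2u=(1+|Du|^2)^{2-\frac1{2\alpha}}.
\end{equation}
For $\alpha>\frac12$, Urbas \cite{Ur} showed that translators correspond to bounded convex domains. For $\alpha=\frac14$, the entire solutions are quadratic polynomials by J\"orgens' theorem \cite{Jo}. Jian--Wang \cite{JW} found infinitely many entire solutions for small powers, and Choi--Choi--Kim \cite{CCK} classified all translators with $\alpha<\frac14$. The purpose of this paper is to reprove the three main theorems of \cite{CCK} by a simpler method.

\subsection{Main results}

Throughout, $0<\alpha<\frac14$, $m$ is the largest integer with $m^2<1/\alpha$, and
\[
p:=\frac1{2\alpha}>2,\qquad \sigma:=1-2\alpha=\frac{p-1}{p}.
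\]
As in \cite{CCK}, the starting point is the following estimate.

\begin{quoted}[Growth rate, {\cite[Theorem 1.1]{CCKg}}]\label{thm:growth}
Every translator is the graph of a smooth strictly convex function $u:\R^2\to\R$. There is $C=C(\alpha)$ such that $C^{-1}|x|^{1/\sigma}\le u(x)\le C|x|^{1/\sigma}$ for all sufficiently large $|x|$.
\end{quoted}

We call a positive function $h$ on $\Sph=\R/2\pi\mathbb Z$ a \emph{shrinker} if
\begin{equation}\label{eq:shrinker}
h''+h=2\alpha\sigma h^{1-2p}.
\end{equation}
These are the support functions of the smooth closed convex curves that shrink homothetically under the $\frac{\alpha}{1-\alpha}$-curve shortening flow, suitably normalized. By Andrews \cite{An03}, the shrinkers are one constant and, up to rotation, one $k$-fold symmetric function for each integer $3\le k\le m$.

\begin{theorem}[Uniqueness of blow-downs]\label{thm:blowdown}
Let $u$ be the profile of a translator. As $\lambda\to\infty$, the functions $u_\lambda(x)=\lambda^{-1/\sigma}u(\lambda x)$ converge in $C^\infty_{\rm loc}(\R^2\setminus\{0\})\cap C^0_{\rm loc}(\R^2)$ to a homogeneous solution $\bar u$ of $\det D^2\bar u=|D\bar u|^{4-1/\alpha}$. The level curve $\{\bar u=l\}$ has support function $\sigma^{-1}l^\sigma h$ for a shrinker $h$.
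\end{theorem}

We refer to $h$ as the shrinker of the translator. For each shrinker $h$, a family of translators $\{\Sigma^h_\by\}_{\by\in\R^K}$ with shrinker $h$ is constructed in \cite{CCKe}. Here $K=2m+1$ if $h$ is constant, and $K=2k-1$ if $h$ is $k$-fold symmetric. We recall the properties of the family in Theorem \ref{thm:existence}. The main result says that there are no other translators.

\begin{theorem}[Classification]\label{thm:classification}
Every translator equals $\Sigma^h_\by$ for some $\by\in\R^K$, where $h$ is its shrinker.
\end{theorem}

Let $\cX^k$ be the space of translators whose shrinker is $k$-fold symmetric, and let $\cX^\infty$ be the space of those whose shrinker is constant. Both carry the topology of locally uniform convergence.

\begin{theorem}[Topology of moduli space]\label{thm:topology}
Every translator lies in $\cX^\infty$ or in some $\cX^k$ with $3\le k\le m$. The space $\cX^\infty$ is homeomorphic to $\R^{2m+1}$, and $\cX^k$ is homeomorphic to $\R^{2k-1}\times\Sph$.
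\end{theorem}

Besides standard elliptic and Sturm--Liouville theory, we use three outside results, on which \cite{CCK} also relies. They are Theorem \ref{thm:growth}, Andrews' theorem on the period of \eqref{eq:shrinker} (Theorem \ref{thm:andrews}), and the construction of the family (Theorem \ref{thm:existence}). No result of \cite{CCK} is used.

\subsection{Outline}

The difficulty is to show that a translator approaches a single homogeneous profile at a power rate. In \cite{CCK} this takes three separate arguments. The blow-down is determined up to rotation by a maximum principle for the entropy of Daskalopoulos--Savin \cite{DS}, together with an ordering of entropies, a rigidity theorem and point picking. Rotation is then excluded by an iteration in the style of Allard--Almgren \cite{AA}, based on the Merle--Zaag lemma \cite{MZ}. Finally, the round case with $\alpha=k^{-2}$ needs a third-order expansion of the dynamics of the neutral modes.

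We replace these three arguments by the following steps.
\begin{enumerate}[(1)]
\item The gradient of the Legendre dual of $u$ on the circle of radius $e^s$ defines a loop $z(s,\cdot)$ in the phase plane of \eqref{eq:shrinker}. The action $\cA(s)$ of this loop is increasing, and $\cA'$ controls $\|z_s\|_{L^2}^2$ (Proposition \ref{prop:monotone}).
\item The period of \eqref{eq:shrinker} increases with the amplitude. This fact alone gives $\cA(\infty)-\cA\le C\cA'$, with no nondegeneracy assumption on the limit (Lemma \ref{lem:action}). Hence $z(s,\cdot)$ converges exponentially fast.
\end{enumerate}
Both steps are carried out in Section \ref{sec:action}. In Section \ref{sec:classification} we deduce the classification by matching Jacobi fields in decreasing order of growth. In Section \ref{sec:topology} the same monotonicity makes the convergence locally uniform on $\cX^k$, which leads to Theorem \ref{thm:topology}.

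\bigskip

Several ideas are borrowed. The support functions of level curves and the matching of Jacobi fields come from \cite{CCK,CCKe}, and Lemma \ref{lem:linear} is an instance of the asymptotic theory of Agmon--Nirenberg \cite{AN}. Up to a constant factor, our Hamiltonian is the entropy of \cite{DS} evaluated on homogeneous solutions. Step (1) is modelled on the identity between action and energy for Floer cylinders \cite{Fl}. Deriving convergence from a monotone quantity and a differential inequality is the method of Simon \cite{Si} and Weiss \cite{We}. For Monge--Amp\`ere equations, Collins--Tong \cite{CT} found a monotonicity formula that detects homogeneity of optimal transport maps, and Jin--Mooney--Sen--Tu--Xiong \cite{JMSTX}, extending work of Mooney--Sen, found one for $\det D^2v=f(v)$. We use neither formula.

\section{Preliminary and Notation}\label{sec:prelim}

\subsection{Change of coordinates}

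Let $u$ be the profile of a translator and let $v=u^*$ be its Legendre transform. By Theorem \ref{thm:growth} and \eqref{eq:u}, $v$ is smooth and convex on $\R^2$, and
\begin{equation}\label{eq:v}
\det D^2v=(1+|x|^2)^{p-2},\qquad C^{-1}|x|^p\le v(x)\le C|x|^p\ \text{ for large }|x|,
\end{equation}
with $C=C(\alpha)$. We use polar coordinates $r=e^s$, $\theta$, with frame $e_r,e_\theta$. Define $a,b$ and, where $a>0$, the map $z=(q,w)$ by
\begin{equation}\label{eq:z}
Dv=r^{p-1}(a\,e_r+b\,e_\theta),\qquad (a,b)=\sigma^{-1}(q^p,\;q^{p-1}w).
\end{equation}
Thus $z$ takes values in the half-plane $\Pi=\{q>0\}$. Since $v_r$ increases along rays, $z$ is defined for all $s\ge s_0$ once it is defined on the circle $s=s_0$. Convexity and \eqref{eq:v} give $C^{-1}r^{p-1}\le v_r\le|Dv|\le Cr^{p-1}$ for large $r$. So for large $s$ the loop $z(s)=z(s,\cdot)$ lies in a compact subset of $\Pi$ that depends only on $\alpha$.

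Let $M$ be the matrix of $r^{2-p}D^2v$ in the frame $e_r,e_\theta$.

\begin{lemma}\label{lem:estimates}
Let $\cK\subset\Pi$ be compact. If $s\ge0$ and $z(s)$ lies in $\cK$, then $M$ and each derivative of $z$ are bounded on $\{s\}\times\Sph$ in terms of $\alpha$, $\cK$ and the order of the derivative.
\end{lemma}

\begin{proof}
Let $\tilde v(x)=e^{-ps}v(e^sx)+\mathrm{const}$, normalized by $\max_{\bar B_1}\tilde v=-1$. Then $\det D^2\tilde v=(e^{-2s}+|x|^2)^{p-2}$, and $C^{-1}\le\tilde v_r\le|D\tilde v|\le C$ on $\partial B_1$. By convexity, $\tilde v\ge-C$ everywhere and $\Omega=\{\tilde v<0\}\subset B_C$. Alexandrov's maximum principle \cite[Chapter 2]{Fi} gives
\[
1\le|\tilde v(x)|^2\le C\operatorname{diam}(\Omega)\dist(x,\partial\Omega)\int_\Omega\det D^2\tilde v\le C\dist(x,\partial\Omega)\qquad\text{for }x\in\bar B_1.
\]
Hence $\tilde v$ and $D\tilde v$ are bounded on an annulus of definite width around $\partial B_1$. There $\det D^2\tilde v$ is bounded below and is bounded in every $C^n$. In two dimensions these data bound $D^2\tilde v$ in the interior, by Heinz's estimate \cite{He,CHO}. The Evans--Krylov and Schauder estimates bound the higher derivatives.
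\end{proof}

For $l>\min u$, let $S(l,\theta)$ be the support function of the curve $\{u=l\}$. Legendre duality gives
\begin{equation}\label{eq:Sv}
v(re_r)=\max_l\,\big(rS(l,\theta)-l\big),
\end{equation}
and the maximum is attained at $l=rv_r-v$, where $S=v_r$. In terms of $S$, equation \eqref{eq:u} reads
\begin{equation}\label{eq:S}
S_{\theta\theta}+S+S_l^{-2p}(1+S_l^2)^{p-2}S_{ll}=0;
\end{equation}
see \cite[Proposition 2.1]{CCKe} for this change of variables.

\subsection{Hamiltonian formulation}

On $\Pi$ we define
\[
H(q,w)=\tfrac12(q^2+w^2)+2\alpha^2q^{2-2p},\qquad X=(H_w,-H_q).
\]
The trajectories of $X$ are the curves $(h,h')$ with $h$ a positive solution of \eqref{eq:shrinker} on $\R$. The function $H$ is proper and $D^2H\ge I$. It attains its minimum $E_*$ at a single point $z_*$, where $D^2H=\operatorname{diag}(1/\alpha,1)$. For $E>E_*$, the level set $\{H=E\}$ is a closed convex orbit, traversed clockwise. Let $T(E)$ be its period and $\Lambda(E)$ the area it encloses. Setting $T(E_*)=2\pi\sqrt\alpha$ and $\Lambda(E_*)=0$ makes both functions continuous on $[E_*,\infty)$, and $\Lambda'=T$ by the coarea formula.

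\begin{quoted}[Period function, \cite{An03}]\label{thm:andrews}
The function $T$ increases strictly from $2\pi\sqrt\alpha$ to $\pi$ on $[E_*,\infty)$.
\end{quoted}

In \cite{An03} this is stated for the half period of $h''+h=h^{-1/\beta}$ as a function of $\max h/\min h$; see in particular Corollary 5.6 there. In our case $\beta=\frac\alpha{1-\alpha}<\frac13$. The list of shrinkers is obtained by solving $kT(E)=2\pi$.

We write $\|\cdot\|$ for the norm of $L^2(\Sph)$. The \emph{action} and the \emph{defect} of a $C^1$ loop $z=(q,w):\Sph\to\Pi$ are
\[
A(z)=\int_{\Sph}\big(wq'-H(z)\big)\,d\theta,\qquad D(z)=\|z'-X(z)\|.
\]
For a family of loops $z_\tau$, with a dot denoting $\partial_\tau$, integration by parts gives
\begin{equation}\label{eq:variation}
\frac{d}{d\tau}A(z_\tau)=\int_{\Sph}\big(\dot w\,(q'-H_w)-\dot q\,(w'+H_q)\big)\,d\theta .
\end{equation}

From now on we fix a sublevel set $\cK=\{H\le E_1\}$, with $E_1=E_1(\alpha)$ so large that every translator satisfies $H(z(s))\le E_1-1$ for all large $s$. The set $\cK$ is compact, convex and invariant under the flow of $X$.

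\subsection{Family of translating surfaces}

Given a shrinker $h$, the operator $L\varphi=h^{2p}(\varphi''+\varphi)$ is self-adjoint on $L^2_h=L^2(\Sph,h^{-2p}d\theta)$. Let $\varphi_0,\varphi_1,\dots$ be the orthonormal eigenbasis used in \cite{CCKe}, with eigenvalues $\lambda_0>\lambda_1\ge\cdots$. Since $Lh=2\alpha\sigma h$ and $h>0$, we have $\lambda_0=2\alpha\sigma$. The roots $\beta_j>\beta_j^-$ of $\beta^2+\beta+\lambda_j=0$ therefore satisfy
\[
\beta_j^-\le-\sigma<-\tfrac12<-2\alpha=\beta_0<\beta_1\le\beta_2\le\cdots\to\infty .
\]
Let $K$ be the number of indices $j$ with $\beta_j<\sigma$.

\begin{quoted}[Existence, {\cite[Remark 2.8, Theorem 2.9]{CCKe}}]\label{thm:existence}
One has $K=2m+1$ if $h$ is constant, and $K=2k-1$ if $h$ is $k$-fold symmetric. There are $\eps=\eps(\alpha,h)>0$ and translators $\Sigma_\by=\Sigma^h_\by$, $\by=(y_0,\dots,y_{K-1})\in\R^K$, depending continuously on $\by$, whose support functions satisfy the following as $l\to\infty$, uniformly in $\theta$.
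\begin{enumerate}[(i)]
\item $S_\by=\sigma^{-1}l^\sigma h+o(l^{\sigma-\eps})$.
\item If $\by'$ and $\by$ differ only in the $j$-th coordinate, then $S_{\by'}-S_\by=(y'_j-y_j)l^{\beta_j}\varphi_j+o(l^{\beta_j-\eps})$.
\end{enumerate}
\end{quoted}

Changing one coordinate at a time, we obtain for all $\by,\by'$
\begin{equation}\label{eq:family}
S_{\by'}-S_\by=\sum_{j<K}(y'_j-y_j)\big(l^{\beta_j}\varphi_j+o(l^{\beta_j-\eps})\big).
\end{equation}
In particular, $\by\mapsto\Sigma_\by$ is injective.

\section{Action dynamics around limit profile}\label{sec:action}

This section is devoted to the following theorem. We set $v_\lambda(x)=\lambda^{-p}v(\lambda x)$.

\begin{theorem}[Convergence with a rate]\label{thm:rate}
For each translator there is a shrinker $h$ such that $v_\lambda\to V:=\frac{(rh)^p}{p-1}$ in $C^\infty_{\rm loc}(\R^2\setminus\{0\})$ as $\lambda\to\infty$. Moreover, there are $\eps>0$, $t_0$ and constants $C_n$ such that
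\begin{equation}\label{eq:rate}
\big\|e^{-\sigma t}S(e^t,\theta)-\sigma^{-1}h(\theta)\big\|_{C^n([\tau,\tau+1]\times\Sph)}\le C_ne^{-\eps\tau}\qquad\text{for }\tau\ge t_0,\ n\ge0.
\end{equation}
The rate $\eps$ depends only on $\alpha$ and on $h$ up to rotation.
\end{theorem}

\subsection{Monotonicity of action}

By \eqref{eq:v}, we have $\det M=F(s):=(1+e^{-2s})^{p-2}$. Note that $F'<0$, because $p>2$. Wherever $z(s)$ is defined, we set
\[
\cA(s)=A(z(s))-2\alpha^2\big(F(s)-1\big)\int_{\Sph}q^{2-2p}\,d\theta .
\]
This is the action of $z(s)$ for the Hamiltonian $\frac12(q^2+w^2)+2\alpha^2Fq^{2-2p}$.

\begin{proposition}[Monotonicity]\label{prop:monotone}
We have $\cA'>0$. If $s\ge0$ and $z(s)$ lies in $\cK$, then
\begin{equation}\label{eq:coercive}
\|z_s\|^2+D(z(s))^2+e^{-2s}\le C\cA'(s),\qquad C=C(\alpha).
\end{equation}
\end{proposition}

\begin{proof}
Differentiating $Dv$ in \eqref{eq:z} with respect to $s$ and $\theta$ gives the two columns of
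\[
M=\begin{pmatrix}a_s+(p-1)a&a_\theta-b\\ b_s+(p-1)b&b_\theta+a\end{pmatrix}.
\]
Let $M_0$ be the symmetric matrix with first column $(p-1)(a,b)^T$ and determinant $F$. It is positive definite since $a>0$, and
\[
M-M_0=\begin{pmatrix}a_s&a_\theta-pb\\[2pt] b_s&b_\theta+a-\dfrac{F+(p-1)^2b^2}{(p-1)a}\end{pmatrix}.
\]
We substitute $(a,b)=\sigma^{-1}(q^p,q^{p-1}w)$ and use $p-1=p\sigma$. The result is
\begin{equation}\label{eq:factor}
M-M_0=\frac{q^{p-2}}{\sigma}\begin{pmatrix}pq&0\\(p-1)w&q\end{pmatrix}\begin{pmatrix}q_s&d_1\\ w_s&d_2\end{pmatrix},
\end{equation}
where
\[
d_1=q_\theta-w,\qquad d_2=w_\theta+q-2\alpha\sigma Fq^{1-2p}.
\]
By \eqref{eq:variation} and the determinant of \eqref{eq:factor},
\begin{align*}
\cA'&=\int_{\Sph}\big(w_sd_1-q_sd_2-2\alpha^2F'q^{2-2p}\big)\,d\theta\\
&=\int_{\Sph}q^{2-2p}\Big(-\frac{\sigma^2}{p}\det(M-M_0)-2\alpha^2F'\Big)\,d\theta .
\end{align*}
The matrices $M$ and $M_0$ are positive definite and have the same determinant. So the eigenvalues of $M_0^{-1/2}MM_0^{-1/2}$ are $\omega$ and $\omega^{-1}$ for some $\omega>0$, and
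\[
-\det(M-M_0)=F\,\frac{(\omega-1)^2}{\omega}\ge0 .
\]
As $F'<0$, this proves $\cA'>0$.

If $s\ge0$ and $z(s)$ lies in $\cK$, then $M$, $M_0$ and their inverses are bounded, by Lemma \ref{lem:estimates}. Hence
\[
|z_s|^2+|(d_1,d_2)|^2\le C|M-M_0|^2\le-C\det(M-M_0).
\]
Finally, $(d_1,d_2)=z_\theta-X(z)+O(e^{-2s})$ and $e^{-2s}\le-CF'$. This gives \eqref{eq:coercive}.
\end{proof}

\subsection{An inequality for loops}

The next lemma concerns only the planar vector field $X$.

\begin{lemma}[Action inequality]\label{lem:action}
For each $c\in\R$ there are $\delta>0$ and $C$ such that every $C^1$ loop $z$ in $\cK$ with $A(z)\ge c-\delta$ satisfies
\[
c-A(z)\le CD(z)^2 .
\]
\end{lemma}

\begin{proof}
\textit{Step 1: comparison with an orbit.} Let $z$ be any loop in $\cK$. Put $D=D(z)$, $E=H(z(0))$, $T=T(E)$ and $\rho=|z(0)-z_*|$, and let $k$ be an integer nearest to $2\pi/T$. With $G_k(E):=k\Lambda(E)-2\pi E$, we claim that
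\begin{equation}\label{eq:compare}
\rho\,|kT-2\pi|\le CD,\qquad |A(z)-G_k(E)|\le CD^2 .
\end{equation}

Let $\xi$ be the trajectory of $X$ with $\xi(0)=z(0)$. Gronwall's inequality gives $|z-\xi|\le CD$ on $[0,2\pi]$, and in particular $|\xi(2\pi)-\xi(0)|\le CD$. Since $I\le D^2H\le CI$ on $\cK$, both $|\xi-z_*|$ and $|X(\xi)|$ are comparable to $\rho$ at all times. If $\rho>0$, then $\xi$ turns once around $z_*$ in time $T$, with angular speed
\[
\frac{(\xi-z_*)\cdot DH(\xi)}{|\xi-z_*|^2}\ge1 .
\]
So the angle at $z_*$ between $\xi(0)$ and $\xi(2\pi)$ is at least $\dist(2\pi,T\mathbb Z)=|kT-2\pi|$. The first inequality in \eqref{eq:compare} follows.

Now consider the closed loop $\zeta(\theta)=\xi(kT\theta/2\pi)$. It runs $k$ times clockwise around $\{H=E\}$, so $A(\zeta)=G_k(E)$. By the first inequality,
\[
|\zeta-\xi|\le CD\ \text{ on }[0,2\pi],\qquad |\zeta'-X(\zeta)|=\Big|\frac{kT}{2\pi}-1\Big|\,|X(\zeta)|\le CD .
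\]
Hence $|z-\zeta|\le CD$. The loops $z_\tau=(1-\tau)\zeta+\tau z$, $0\le\tau\le1$, lie in $\cK$, where $X$ is Lipschitz, so $D(z_\tau)\le CD$. By \eqref{eq:variation},
\[
|A(z)-A(\zeta)|\le\|z-\zeta\|\max_\tau D(z_\tau)\le CD^2 .
\]
This proves \eqref{eq:compare}.

\medskip

\textit{Step 2: convexity.} Suppose the lemma fails. Then there are loops $z_i$ in $\cK$ with
\[
i\,D(z_i)^2<c-A(z_i)\le1/i .
\]
Let $D_i,E_i,\rho_i,k_i$ be the quantities of Step 1 for $z_i$. The $k_i$ are bounded, since $T\ge2\pi\sqrt\alpha$. Passing to a subsequence, we may assume that $k_i=k$ and $E_i\to\bar E$. Since $D_i\to0$, \eqref{eq:compare} gives $G_k(\bar E)=c$.

The derivative $G_k'=kT-2\pi$ is increasing by Theorem \ref{thm:andrews}. If $kT(\bar E)=2\pi$, then $\bar E$ minimizes $G_k$ on $[E_*,\infty)$, and so $G_k(E_i)\ge c$. If $kT(\bar E)\ne2\pi$, then \eqref{eq:compare} gives $\rho_i\le CD_i$ for large $i$. Thus $E_i-E_*\le CD_i^2$, which implies $\bar E=E_*$ and $G_k(E_i)\ge c-CD_i^2$. In both cases \eqref{eq:compare} yields $c-A(z_i)\le CD_i^2$, a contradiction.
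\end{proof}

\begin{remark}
The first case in Step 2 covers both the non-round shrinkers and the round shrinker with $\alpha=k^{-2}$. These are the two situations in which \cite{CCK} has to analyze neutral modes. A one-sided inequality suffices for us because $\cA$ approaches its limit from below.
\end{remark}

\subsection{Unique blow-down and rate of convergence}

\begin{proposition}[Length estimate]\label{prop:length}
For each $c\in\R$ there are positive constants $\delta,\eps,C$, depending only on $\alpha$ and $c$, with the following property. Let $\delta^{-1}\le s_0<s_1\le\infty$, and suppose that $z(s)$ lies in $\cK$ and $c-\delta\le\cA(s)<c$ for $s\in[s_0,s_1)$. Then
\[
\int_s^{s_1}\|z_s\|\,ds\le C\big(c-\cA(s_0)\big)^{1/2}e^{-\eps(s-s_0)}\qquad\text{for }s\in[s_0,s_1).
\]
\end{proposition}

\begin{proof}
Let $f=c-\cA>0$. Since $|\cA(s)-A(z(s))|\le Ce^{-2s}$, Lemma \ref{lem:action} applies to $z(s)$ if $\delta$ is small. Together with \eqref{eq:coercive}, it gives
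\[
f\le CD(z(s))^2+Ce^{-2s}\le-Cf' .
\]
Hence $f(s)\le f(s_0)e^{-2\eps(s-s_0)}$. Using \eqref{eq:coercive} again,
\[
\|z_s\|\le C\sqrt{-f'}\le C\,\frac{-f'}{\sqrt f}=-2C\big(\sqrt f\,\big)' .
\]
Integration completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
For large $s$ the loop $z(s)$ lies in $\cK$, so all derivatives of $z$ are bounded by Lemma \ref{lem:estimates}. Thus $\cA$ is bounded, and it increases strictly to a finite limit $c$. By Proposition \ref{prop:length}, there is a loop $z_\infty$ with $\|z(s)-z_\infty\|\le Ce^{-\eps s}$. After halving $\eps$, interpolation gives
\begin{equation}\label{eq:zrate}
\|z-z_\infty\|_{C^n([s,s+1]\times\Sph)}\le C_ne^{-\eps s}\qquad\text{for all }n .
\end{equation}
Since $\cA'$ is integrable, \eqref{eq:coercive} forces $D(z_\infty)=0$. So $z_\infty=(h,h')$ for a shrinker $h$, and $c=A(h,h')$. In particular, $\eps$ depends only on $\alpha$ and on $h$ up to rotation. We may assume $\eps<1$.

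We have $DV=\sigma^{-1}r^{p-1}(h^pe_r+h^{p-1}h'e_\theta)$. Comparing this with \eqref{eq:z} and integrating \eqref{eq:zrate} along rays, we find that $v_\lambda-V=O(\lambda^{-\eps})$ in $C^n$ on each compact annulus, for every $n$.

It remains to pass to $S$. The function $S_\lambda(l,\theta)=\lambda^{1-p}S(\lambda^pl,\theta)$ is determined by $l=r\partial_rv_\lambda-v_\lambda$ and $S_\lambda=\partial_rv_\lambda$. For $V$, these relations read $l=(rh)^p$ and $V_r=\sigma^{-1}l^\sigma h$. Since $\partial_r(rh)^p>0$, the implicit function theorem gives $S_\lambda=\sigma^{-1}l^\sigma h+O(\lambda^{-\eps})$ in $C^n([1,e]\times\Sph)$. Taking $\lambda^p=e^\tau$ and replacing $\eps$ by $\eps/p$, we obtain \eqref{eq:rate}.
\end{proof}

\section{Proofs of Theorems \ref{thm:blowdown} and \ref{thm:classification}}\label{sec:classification}

\begin{proof}[Proof of Theorem \ref{thm:blowdown}]
By Theorem \ref{thm:rate} and convexity, $v_\lambda\to V$ locally uniformly on $\R^2$. The limit is convex, positive away from the origin and homogeneous of degree $p$. It solves $\det D^2V=|x|^{2p-4}$, so $DV$ is a diffeomorphism of $\R^2\setminus\{0\}$. Hence $(v_\lambda)^*=u_{\lambda^{p-1}}$ converges to $\bar u:=V^*$ locally uniformly on $\R^2$, and smoothly away from the origin by the inverse function theorem. The equation for $\bar u$ is the dual of the equation for $V$. The support functions of its level curves were computed at the end of Section \ref{sec:action}.
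\end{proof}

For the rest of this section we fix a shrinker $h$, and a number $\eps\in(0,4\alpha]$ for which Theorems \ref{thm:existence} and \ref{thm:rate} both hold. We write $l=e^t$, and we take $t_0$ in \eqref{eq:rate} so large that $h/2\le l^{2\alpha}S_l\le2h$ for $t\ge t_0$. For a function $W(t,\theta)$, let
\[
\|W\|_\gamma=\sup_{t\ge t_0}e^{-\gamma t}\|W(t,\cdot)\|_{L^2_h}.
\]

\begin{lemma}[Extraction of Jacobi fields]\label{lem:linear}
Let $S_1,S_2$ be the support functions of two translators that satisfy \eqref{eq:rate}, and let $W=S_1-S_2$. Suppose that $-\frac12<\gamma'<\gamma\le\gamma'+\eps$, that neither $\gamma$ nor $\gamma'$ is one of the $\beta_j$, and that $\|W\|_\gamma<\infty$. Then there are numbers $c_j$ with
\[
\sum_{\gamma'<\beta_j<\gamma}|c_j|+\Big\|W-\sum_{\gamma'<\beta_j<\gamma}c_je^{\beta_jt}\varphi_j\Big\|_{\gamma'}\le C\|W\|_\gamma .
\]
Here $C$ depends only on $\alpha,h,\gamma,\gamma'$ and the constants in \eqref{eq:rate}.
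\end{lemma}

\begin{proof}
The last term of \eqref{eq:S} is the $l$-derivative of a function of $S_l$. Subtracting the equations for $S_1$ and $S_2$ therefore gives $W_{\theta\theta}+W+(l^2\mu W_l)_l=0$, where
\[
\mu=\int_0^1\psi_\tau^{-2p}\big(1+l^{-4\alpha}\psi_\tau^2\big)^{p-2}\,d\tau,\qquad \psi_\tau=l^{2\alpha}\partial_l(S_2+\tau W).
\]
In the variable $t$, this is the uniformly elliptic equation
\begin{equation}\label{eq:W}
(\mu W_t)_t+\mu W_t+W_{\theta\theta}+W=0 .
\end{equation}
By \eqref{eq:rate}, $\mu-h^{-2p}$ and its derivatives are $O(e^{-\eps t})$.

We may assume $\|W\|_\gamma=1$. By interior estimates, $W$ and its first two derivatives are bounded by $Ce^{\gamma t}$ for $t\ge t_0+1$. Let $\chi(t)$ be a cutoff that vanishes for $t\le t_0+1$ and equals $1$ for $t\ge t_0+2$. Then
\[
f:=(\partial_t^2+\partial_t+L)(\chi W)\qquad\text{satisfies}\qquad|f|\le Ce^{\gamma't}\ \text{ on }\R\times\Sph .
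\]
Let $W_j$ and $f_j$ be the coefficients of $\chi W$ and $f$ in the basis $\varphi_j$. Variation of constants gives
\[
W_j(t)=\frac1{\beta_j-\beta_j^-}\int_{-\infty}^t\big(e^{\beta_j(t-\tau)}-e^{\beta_j^-(t-\tau)}\big)f_j(\tau)\,d\tau ,
\]
where $\beta_j-\beta_j^-\ge1-4\alpha$. Put $c_j=(\beta_j-\beta_j^-)^{-1}\int_\R e^{-\beta_j\tau}f_j\,d\tau$ if $\beta_j>\gamma'$, and $c_j=0$ otherwise. Let $d>0$ be the distance from $\gamma'$ to the set of all $\beta_j$ and $\beta_j^-$. Then $|c_j|\le C$ and
\[
|W_j(t)-c_je^{\beta_jt}|\le C\int_\R e^{\gamma'(t-\tau)-d|t-\tau|}\,|f_j(\tau)|\,d\tau .
\]
By Minkowski's inequality, the $\ell^2$-norm in $j$ of the right-hand side is at most $Ce^{\gamma't}$. Since $W_j=O(e^{\gamma t})$, it follows that $c_j=0$ when $\beta_j>\gamma$. This proves the lemma.
\end{proof}

We now fix exponents $\gamma_0>\gamma_1>\dots>\gamma_N$, none of them equal to any $\beta_j$, such that
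\begin{equation}\label{eq:gammas}
\max\{\sigma-\eps,\beta_{K-1}\}<\gamma_0<\sigma,\qquad\gamma_n-\gamma_{n+1}\le\eps,\qquad-\tfrac12<\gamma_N<-2\alpha .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
Let $\Sigma$ be a translator with shrinker $h$ and support function $S$. By Theorem \ref{thm:existence}(i), each $\Sigma_\by$ also has shrinker $h$. So $S$ and $S_\by$ satisfy \eqref{eq:rate}, with constants that may depend on $\by$ but with the same $\eps$. In particular, $\|S-S_{\mathbf 0}\|_{\gamma_0}<\infty$.

Suppose that $\|S-S_\by\|_{\gamma_n}<\infty$ for some $\by$ and some $n<N$. Lemma \ref{lem:linear} provides coefficients $c_j$ for the indices with $\gamma_{n+1}<\beta_j<\gamma_n$, and these indices are less than $K$. Let $\by'$ be obtained from $\by$ by adding $c_j$ to $y_j$ for each of them. Then $\|S-S_{\by'}\|_{\gamma_{n+1}}<\infty$ by \eqref{eq:family}. After $N$ steps we reach a $\by$ with $\|S-S_\by\|_{\gamma_N}<\infty$. Interior estimates for \eqref{eq:W} then give $|S-S_\by|\le Cl^{\gamma_N}$ for large $l$.

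Let $v$ and $v_\by$ be the Legendre duals of the two profiles. For either of them, the maximum in \eqref{eq:Sv} is attained at a level $l$ comparable to $r^p$. Testing each maximum with the maximizer of the other, we get
\[
|v-v_\by|\le Cr^{1+p\gamma_N}\longrightarrow0\qquad\text{as }r\to\infty,
\]
because $\gamma_N<-1/p$. Both functions solve the equation in \eqref{eq:v} on $\R^2$. The comparison principle gives $v=v_\by$, that is, $\Sigma=\Sigma_\by$.
\end{proof}

\section{Proof of Theorem \ref{thm:topology}}\label{sec:topology}

We first show that Theorem \ref{thm:rate} holds uniformly along convergent sequences.

\begin{lemma}[Stability]\label{lem:stability}
Let $k\in\{3,\dots,m\}\cup\{\infty\}$, and let $\Sigma_i\to\Sigma$ in $\cX^k$. Then the shrinkers $h_i$ of $\Sigma_i$ converge uniformly to the shrinker $h$ of $\Sigma$. For large $i$, $\Sigma_i$ satisfies \eqref{eq:rate}, with $h_i$ in place of $h$ and with constants independent of $i$.
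\end{lemma}

\begin{proof}
The duals $v_i$ converge to $v$ locally uniformly, and hence smoothly by the interior estimates used in Lemma \ref{lem:estimates}. Each $h_i$ is a rotation of $h$, so the functions $\cA_i$ and $\cA$ all increase to the same limit $c=A(h,h')$.

Let $\delta$ be given by Proposition \ref{prop:length}, and let $0<\eta<\delta$. Choose $s_0\ge\delta^{-1}$ with
\[
|z(s_0)-(h,h')|<\eta\ \text{ on }\Sph,\qquad c-\cA(s_0)<\eta .
\]
For large $i$ the same holds for $z_i$ and $\cA_i$. By monotonicity, $c-\eta<\cA_i<c$ on $[s_0,\infty)$. As long as $z_i(s)$ remains in $\cK$, Proposition \ref{prop:length} gives $\|z_i(s)-z_i(s_0)\|\le C\eta^{1/2}$. By Lemma \ref{lem:estimates} and interpolation,
\[
|z_i(s)-(h,h')|\le C\eta^{1/4},
\]
with $C$ independent of $i$ and $\eta$. The loop $(h,h')$ lies in the interior of $\cK$. So if $\eta$ is small, $z_i(s)$ never reaches $\partial\cK$, and the estimate holds for all $s\ge s_0$.

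Letting $s\to\infty$ gives $|h_i-h|\le C\eta^{1/4}$ for large $i$, and hence $h_i\to h$. For one fixed small $\eta$, Proposition \ref{prop:length} applies on $[s_0,\infty)$ for all large $i$, and the $v_i$ are uniformly bounded on the circle $s=s_0$. The proof of Theorem \ref{thm:rate} then gives \eqref{eq:rate} with uniform constants.
\end{proof}

\begin{lemma}\label{lem:fibre}
For each shrinker $h$, the map $\by\mapsto\Sigma^h_\by$ is a homeomorphism from $\R^K$ onto the space of translators with shrinker $h$.
\end{lemma}

\begin{proof}
The map is a continuous bijection, by Theorems \ref{thm:existence} and \ref{thm:classification}. Suppose that $\Sigma_{\by^i}\to\Sigma_\by$. We show by induction on $n$ that $y^i_j\to y_j$ whenever $\beta_j>\gamma_n$. By \eqref{eq:gammas}, this is vacuous for $n=0$, and for $n=N$ it says that $\by^i\to\by$.

Assume the claim for $n$. Let $\hat\by^i$ have coordinates $y^i_j$ for $\beta_j>\gamma_n$ and $y_j$ otherwise. Then $\hat\by^i\to\by$, so Lemma \ref{lem:stability} applies to both $\Sigma_{\by^i}$ and $\Sigma_{\hat\by^i}$. Thus $W_i=S_{\by^i}-S_{\hat\by^i}$ is bounded by $Ce^{(\sigma-\eps)t}$ for $t\ge t_0$, uniformly for large $i$. It also tends to zero locally uniformly, and so $\|W_i\|_{\gamma_0}\to0$. For each fixed $i$, \eqref{eq:family} gives
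\[
W_i=\sum_{\gamma_{n+1}<\beta_j<\gamma_n}(y^i_j-y_j)e^{\beta_jt}\varphi_j+O(e^{\gamma_{n+1}t}).
\]
We apply Lemma \ref{lem:linear} to $W_i$ with $(\gamma,\gamma')=(\gamma_0,\gamma_1),\dots,(\gamma_n,\gamma_{n+1})$ in turn. By the expansion above, the coefficients vanish in the first $n$ applications, and they equal $y^i_j-y_j$ in the last. Hence $|y^i_j-y_j|\le C\|W_i\|_{\gamma_0}\to0$ for $\gamma_{n+1}<\beta_j<\gamma_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:topology}]
The first assertion follows from Theorem \ref{thm:blowdown} and Andrews' list of shrinkers. Lemma \ref{lem:fibre} gives $\cX^\infty\cong\R^{2m+1}$.

Now fix a $k$-fold symmetric shrinker $h$, so that $K=2k-1$. Let $R_\tau$ be the rotation through the angle $\tau$ about the $x_3$-axis. It preserves $h$ exactly when $\tau\in\frac{2\pi}k\mathbb Z$. By Lemma \ref{lem:fibre}, the relation $R_{2\pi/k}\Sigma_\by=\Sigma_{P(\by)}$ defines a homeomorphism $P$ of $\R^K$. The map $(\tau,\by)\mapsto R_\tau\Sigma_\by$ then induces a continuous bijection from the mapping torus
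\[
(\R\times\R^K)\big/\big\{(\tau+\tfrac{2\pi}k,\by)\sim(\tau,P(\by))\big\}
\]
onto $\cX^k$. Its inverse is also continuous. Indeed, if $\Sigma_i\to R_\tau\Sigma_\by$, then Lemma \ref{lem:stability} gives $\tau_i\to\tau$ such that $R_{-\tau_i}\Sigma_i$ has shrinker $h$. The parameters of these surfaces converge to $\by$ by Lemma \ref{lem:fibre}.

It remains to show that $P$ is isotopic to the identity, for then the mapping torus is $\R^K\times\Sph$. Group the coordinates of $\by$ into blocks according to the value of $\beta_j$. The rotation through $2\pi/k$ commutes with $L$, so it acts on $\operatorname{span}(\varphi_0,\dots,\varphi_{K-1})$ by a block-diagonal orthogonal matrix $Q$. By \eqref{eq:family}, the leading term of $S_{\by'}-S_\by$ is given by the highest block in which $\by'$ and $\by$ differ. Rotating this term shows that each block of $P(\by)-Q\by$ depends only on the higher blocks of $\by$. The maps $Q+\tau(P-Q)$, $0\le\tau\le1$, can therefore be inverted continuously, one block at a time. They form an isotopy from $Q$ to $P$.

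Finally we check that $\det Q=1$. For $0\le\tau\le1$, consider on $\Sph$ the eigenvalue problem
\[
\varphi''+\varphi=\lambda\big((1-\tau)h^{-2p}+\tau\big)\varphi .
\]
The eigenvalues of a periodic Sturm--Liouville problem satisfy $\lambda_{2j}>\lambda_{2j+1}$ for all $j$ \cite[Chapter 8, Theorem 3.1]{CL}. So the span of the first $2k-1$ eigenfunctions varies continuously with $\tau$. The rotation through $2\pi/k$ preserves this span, and its determinant there is $\pm1$, hence independent of $\tau$. At $\tau=1$ the span consists of the trigonometric polynomials of degree less than $k$, on which every rotation has determinant $1$. Thus $Q\in SO(K)$, and $P$ is isotopic to the identity.
\end{proof}

\end{document}
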